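\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{{\boldsymbol{\kappa}}}
\newcommand{\Ko}{\mathring{K}}
\newcommand{\To}{\mathring{T}}
\newcommand{\Lo}{\mathring{\Lambda}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Inc}{\mathcal{I}}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fl}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sspan}{span}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
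{\bfseries\Large Sharp exponents for pathological scattering by a defect\\ \vspace{0.7ex} in slow-light layered media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
Shipman and Welters described the singular scattering of electromagnetic waves by a defect layer in a periodic medium with a $3\times3$ Jordan block. They imposed generic conditions on the defect and on the path along which frequency and wavevector approach the frozen mode. This article treats every Jordan structure, in every dimension, and every lossless defect. We read off rational exponents $w_1\geq\dots\geq w_N$ from the Jordan chains and the transfer matrix of the defect. At frequency detuning $\eta$, the singular values of the map from incident amplitudes to the field in the defect have exact orders $|\eta|^{-w_i}$. This determines all incident fields that produce bounded scattering fields, and it gives the exact rate of amplification, which for the Maxwell equations is at most $|\eta|^{-3/8}$.\\
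\hspace*{1.2em} If there is no decaying guided mode at the base point, the same rate holds in mean square over a full neighborhood in frequency and wavevector. It can fail pointwise. For the $3\times3$ block we replace it by a two-sided pointwise estimate that is valid for all nearby media and defects.
}}

\vspace{3ex}
\hrule
\vspace{1ex}

\section{Introduction}

At a stationary point of the dispersion relation of a periodic layered medium, several Bloch modes merge into one frozen mode. The logarithm $K$ of the monodromy matrix acquires a Jordan block, and incoming and outgoing fields cease to be independent \cite{FV03,FV06}. A defect layer, or slab, placed in such a medium scatters in a singular way. A vanishing incident field can produce a finite total field, and an unbounded incident field can be cancelled by its own reflection.

Shipman and Welters \cite{SW16} analyzed this behavior when the $4\times4$ matrix $\Ko=K(0)$ has a Jordan chain $e_0,e_1,e_2$ and a further eigenvector $e_+$ with a different eigenvalue. They let the frequency and wavevector depend analytically on a parameter $\eta$, subject to
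\begin{equation}\label{generic}
 [e_0,K'(0)e_0]\neq0,
\end{equation}
where $[\cdot,\cdot]$ is the energy-flux form. They distinguish the resonant case, in which the transfer matrix $\To$ of the slab satisfies $\To e_0=\ell e_0$, from the nonresonant case. Their main results \cite[Theorems 6--9]{SW16} identify the incident fields that give bounded scattering fields as $\eta\to0$, and the limits of these fields. They assume that there is no guided mode for small $\eta>0$, and prove this for perturbations of the frequency alone. Three of the four theorems require further generic conditions on $\To$, such as $[e_0,\To e_0]\neq0$ or $[e_+,\To e_1]\neq0$.

The present article removes the conditions on the slab and on the Jordan structure, and determines what happens without (\ref{generic}). The systems considered have any dimension $N$, and the media on the two sides of the slab may differ.

Theorem~\ref{thm:main} gives the scattering fields along transversal paths, which include every perturbation of the frequency. The answer is governed by $N$ exponents that are computed by linear algebra at $\eta=0$. Theorem~\ref{thm:amp} shows that incident waves of unit flux are amplified in the slab at the exact rate $|\eta|^{-w_*}$, where $w_*$ is the largest exponent below $1/2$. The two cases of \cite{SW16} correspond to $w_*=0$ and $w_*=1/3$. For a $4\times4$ block there are five cases, and in two of them the field blows up although no bounded guided frozen mode exists (Table~\ref{table}).

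The natural strongest statement would be that this rate holds throughout a neighborhood in frequency and wavevector. In mean square it does, for every Jordan structure, provided that there is no decaying guided mode at the base point (Theorem~\ref{thm:mean}). Pointwise it is false. In the setting of \cite{SW16}, Theorem~\ref{thm:sip} gives the correct pointwise law with no generic condition at all. A resonant slab typically has the rate $|\eta|^{-1/2}$ on paths that violate (\ref{generic}), and there are analytic matrix families with arbitrarily high rates (Corollary~\ref{cor:paths}).

Two questions are left open. We obtain a pointwise law on a full neighborhood only for the $3\times3$ block. Also, the upper and lower mean-square bounds differ when there is a decaying guided mode at the base point.

\subsection{Overview of related work}

Figotin and Vitebskiy \cite{FV06} treated the interface between air and a periodic medium with a block of size $2$, $3$, or $4$. They found that only size $3$ converts a finite fraction of the incident energy into slow light. Part~4 of Theorem~\ref{thm:main} extends the negative half of this observation to a selection rule for all block sizes and all slabs. Resonance near guided modes away from slow light is studied in \cite{SW13}.

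In spectral theory, stationary points are called thresholds. Plamenevskii and Poretskii \cite{PP} proved that scattering matrices of elliptic waveguides have one-sided limits there, and Nazarov \cite{Na} classified thresholds and their resonances in cylindrical and periodic waveguides. For the operators $(-\Delta)^m+V$, low-energy expansions covering the different kinds of resonance appear in \cite{SWY,CHHZ}. Wang et al.\ \cite{W22,W25} found universal limits of the scattering matrix for a single band with power-law dispersion, with critical interactions excluded. Thus neither the existence of threshold limits nor the ordering of resonances by spatial growth is new. What is added here is the exact size of the fields for any combination of blocks and any slab, and its dependence on frequency and wavevector together.

\subsection{Overview of the analysis}

Along a transversal path, an analytic flux-preserving change of basis reduces the modes of a block of size $m$ exactly to the vectors $(1,\tau,\dots,\tau^{m-1})$ with $\tau^m=\pm\eta$. A dilation then makes the modes independent of $\eta$ and drives the graph of the transfer matrix to a limit. The limiting scattering problem is always uniquely solvable. The reason is that an imaginary dilation preserves the limiting graph, on which the flux vanishes, and turns the outgoing modes into modes of strictly positive flux. This fact replaces the generic conditions of \cite{SW16}.

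Several of the tools are borrowed. Limits of boundary conditions under dilations were used for cone operators by Gil, Krainer, and Mendoza \cite{GKM}, and imaginary dilation is the complex scaling of Aguilar and Combes \cite{AC}. Analytic band functions at eigenvalues of definite type are treated by Hryniv and Lancaster \cite{HL}, and our derivation uses the symmetrization of Virozub and Matsaev \cite{VM}. The mean-square bound rests on the positivity familiar from Weyl--Titchmarsh theory.

\medskip
{\bfseries Section~\ref{sec:media}} formulates the scattering problem and states the normal forms.

\smallskip
{\bfseries Section~\ref{sec:path}} defines the exponents, then states and proves the main theorems.

\smallskip
{\bfseries Section~\ref{sec:pert}} proves the propositions of sec.~\ref{sec:media}.

\section{Layered media and scattering near a frozen mode}\label{sec:media}

\subsection{Canonical systems}

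Consider the system
\begin{equation}\label{ode}
 -iJ\psi'(z)=A(z;p)\psi(z),\qquad \psi(z)\in\CC^N,\quad p=(\kk,\omega),
\end{equation}
where $J$ is a constant invertible Hermitian matrix. The map $p\mapsto A(\cdot\,;p)\in L^\infty$ is analytic near a point $p^0=(\kk^0,\omega^0)\in\RR^3$ and has Hermitian values for real $p$. The coefficient $A$ is periodic on each of the half-lines $z<0$ and $z>L$, and
\begin{equation}\label{positive}
 \partial_\omega A(z;p^0)\geq c_0I,\qquad c_0>0.
\end{equation}
The flux form is $[u,v]=(Ju,v)$, linear in $v$. Solutions $\psi,\psi_1$ with coefficients $A,A_1$ satisfy
\begin{equation}\label{green}
 \frac{d}{dz}[\psi,\psi_1]=i\big(\psi,(A_1-A^*)\psi_1\big).
\end{equation}
A ring, as in $\To$, denotes the value at the base point. We write $a\asymp b$ if $C^{-1}b\leq a\leq Cb$ for a constant $C$.

For the Maxwell equations with bounded, coercive, Hermitian $\epsilon(z),\mu(z)$ and $\omega^0>0$, one has $\psi=(E_1,E_2,H_1,H_2)$ and $J\psi=(H_2,-H_1,-E_2,E_1)$. The matrix $A$ is the Schur complement that eliminates $E_3,H_3$ from
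\begin{equation}\label{maxwell}
 \frac{\omega}{c}\begin{bmatrix}\epsilon&0\\0&\mu\end{bmatrix}
 +\begin{bmatrix}0&\kk\times\\-\kk\times&0\end{bmatrix}.
\end{equation}
Differentiating the Schur complement gives $c\,(\psi,\partial_\omega A\psi)=(\mathbf E,\epsilon\mathbf E)+(\mathbf H,\mu\mathbf H)$, so (\ref{positive}) holds. See also \cite{SW13}.

Let $T(p)$ be the transfer matrix from $z=0$ to $z=L$. Write the monodromy matrices of the left and right media, based at $0$ and $L$, as $e^{iK_ld_l}$ and $e^{iK_rd_r}$, where $d_l,d_r$ are the periods. The logarithms are taken with cuts along rays that miss the spectra at $p^0$. Then $K_l,K_r,T$ are analytic in $p$. For real $p$, the matrices $K_l,K_r$ are flux-self-adjoint and $T$ is flux-unitary. Up to a phase, nothing else restricts $\To$:

\begin{proposition}\label{prop:realize}
For the Maxwell equations, every flux-unitary matrix of determinant $1$ is the transfer matrix at $p^0$ of a finite stack of homogeneous lossless layers.
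\end{proposition}

\subsection{The scattering problem}\label{sec:scattering}

We record a field by its traces $x=(\psi(0),\psi(L))$ in $X=\CC^N\oplus\CC^N$. The form
\[
 \fl{x}{y}=[x_r,y_r]-[x_l,y_l]
\]
measures the flux leaving the slab and has signature $(N,N)$. Solutions of (\ref{ode}) correspond to the $N$-dimensional subspace $\Lambda=\{(u,Tu):u\in\CC^N\}$. For real $p$ it is \emph{neutral}, meaning that the form vanishes on it.

Call a flux-self-adjoint matrix \emph{regular} if the flux form is definite on the eigenspace of each real eigenvalue. Real eigenvalues are then semisimple, and regularity is an open condition. If $K_l$ and $K_r$ are regular, then
\[
 X=\Inc\oplus\Out,\qquad \Inc=\Inc_p\oplus\Inc_e,\qquad \Out=\Out_p\oplus\Out_e .
\]
Here $\Inc_p$ and $\Out_p$ are spanned by the propagating modes that carry energy toward and away from the slab. The spaces $\Inc_e$ and $\Out_e$ are the sums of the root spaces that grow and decay exponentially away from the slab.

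Root spaces for eigenvalues $k,k'$ are flux-orthogonal unless $k'=\bar k$ \cite[Theorem 4.2.4]{GLR}. Hence $\Inc_p$, $\Out_p$, and $\Inc_e\oplus\Out_e$ are mutually orthogonal. The form is negative definite on $\Inc_p$ and positive definite on $\Out_p$, while $\Inc_e$ and $\Out_e$ are neutral and dual to each other. The signature then gives $\dim\Inc_p=\dim\Out_p$ and $\dim\Inc=\dim\Out=N$.

The \emph{scattering problem} for an incident field $f\in\Inc$ is to find $x\in\Lambda$ with $x-f\in\Out$. It is uniquely solvable exactly when $\Lambda\cap\Out=0$. A nonzero vector of $\Lambda\cap\Out$ is neutral, so it lies in $\Out_e$ and is a \emph{guided mode}. When there is none, define the \emph{amplification}
\begin{equation}\label{amp}
 \Amp=\sup\big\{\,|x| : f\in\Inc_p,\ -\fl{f}{f}\leq1\,\big\}.
\end{equation}
It is comparable to the largest field in the slab that propagating waves of unit total flux can produce.

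\begin{lemma}[reciprocity]\label{lemma:recip}
Let $\Lambda$ be any neutral complement of $\Out$, and let $o\in\Out$. The supremum of $|\fl{o}{x}|^2$ over the fields in (\ref{amp}) equals $\fl{o}{o}$.
\end{lemma}

\begin{proof}
Write $x=f+o'$. Since $f$ is orthogonal to $\Out$ and $\fl xx=0$, the propagating part $o'_p$ of $o'$ satisfies $\fl{o'_p}{o'_p}=-\fl ff$. The map $f\mapsto o'_p$ is onto $\Out_p$ because the dimensions agree. Finally, $\fl ox=\fl{o_p}{o'_p}$.
\end{proof}

\subsection{Mode structure along a transversal path}\label{sec:modes}

A \emph{path} is a family $K_l(\eta),K_r(\eta),T(\eta)$ that is analytic near $\eta=0$ and has the above symmetries for real $\eta$. Let $X_\downarrow(\eta)$ and $X_\uparrow(\eta)$ be the spectral subspaces of $X$ that continue the root spaces which, at $\eta=0$, decay and grow exponentially away from the slab. The decaying guided modes at $\eta=0$ form the space $\GG=\Lo\cap\mathring X_\downarrow$.

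For $g,g'\in\GG$, choose analytic vectors $g_\Lambda(\eta)\in\Lambda(\eta)$ and $g_\downarrow(\eta)\in X_\downarrow(\eta)$ equal to $g$ at $\eta=0$, and set
\[
 Q(g',g)=\frac{d}{d\eta}\fl{g'}{g_\Lambda(\eta)-g_\downarrow(\eta)}\Big|_{\eta=0}.
\]
Other choices change the derivative of $g_\Lambda-g_\downarrow$ by an element of $\Lo+\mathring X_\downarrow$, which is orthogonal to $g'$. So $Q$ is well defined. The path is \emph{transversal} if
\begin{itemize}
\item[(T1)] for $K=K_l$ and $K=K_r$, one has $[u,K'(0)u]>0$ for each eigenvector $u$ of $\Ko$ whose eigenvalue is real and algebraically multiple;
\item[(T2)] $Q$ is nondegenerate on $\GG$.
\end{itemize}
In the setting of \cite{SW16}, $\GG=0$, and transversality is (\ref{generic}) up to the substitution $\eta\to-\eta$.

\begin{proposition}\label{prop:trans}
For the system (\ref{ode}), there is an open cone containing the direction of increasing frequency such that every real-analytic path $p(\eta)$ with $p(0)=p^0$ and $p'(0)$ in the cone is transversal. On such a path the inequality in (T1) also holds at simple real eigenvalues.
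\end{proposition}

\begin{proposition}[exact normal form]\label{prop:normal}
Let $K(\eta)$ be analytic, and flux-self-adjoint for real $\eta$. Let $k_0$ be a real eigenvalue of $\Ko$, with Jordan blocks of sizes $m_j$, such that $[\cdot,K'(0)\,\cdot]$ is positive definite on $\ker(\Ko-k_0)$. The spectral subspace of $K(\eta)$ near $k_0$ has an analytic basis $e_{j,s}(\eta)$, $0\leq s<m_j$, with the following properties.
\begin{enumerate}
\item There are signs $\sigma_j$ such that, for real $\eta$,
$[e_{j,s},e_{j',s'}]=\sigma_j\,\delta_{jj'}\,\delta_{s+s',\,m_j-1}$.
\item There are real-analytic functions $k_j(\tau)$, with $k_j(0)=k_0$ and $k_j'(0)>0$, such that
\[
 v_j(\tau)=\sum_{s=0}^{m_j-1}\tau^se_{j,s}(\eta)
 \quad\text{satisfies}\quad K(\eta)v_j(\tau)=k_j(\tau)v_j(\tau)
 \quad\text{when }\eta=\sigma_j\tau^{m_j}.
\]
\item For each $j$, the sequence $\mathring e_{j,0},\dots,\mathring e_{j,m_j-1}$ differs from a Jordan chain by a triangular change of basis.
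\end{enumerate}
\end{proposition}

{\bfseries Weights.}\;
On a transversal path, apply Proposition~\ref{prop:normal} at the multiple real eigenvalues of $K_r$ with the form $[\cdot,\cdot]$, and of $-K_l$ with the form $-[\cdot,\cdot]$. Count each simple real eigenvalue as a block with $m_j=1$, and choose an analytic eigenvector $v_j=e_{j,0}$ with $\fl{v_j}{v_j}=\sigma_j=\pm1$. Add an analytic basis of $X_\downarrow(\eta)$ and the dual basis of $X_\uparrow(\eta)$. The result is an analytic basis of $X$ whose Gram matrix is constant for real $\eta$. Let $U(\eta)$ take this basis at $0$ to this basis at $\eta$.

Define the \emph{weight operator} $W$ by
\begin{equation}\label{weights}
 W\mathring e_{j,s}=\frac{m_j-1-2s}{2m_j}\,\mathring e_{j,s},\qquad
 W=\tfrac12\ \text{ on }\mathring X_\downarrow,\qquad
 W=-\tfrac12\ \text{ on }\mathring X_\uparrow .
\end{equation}
Denote its eigenspaces by $X_w$, and set $X_c=\bigoplus_{|w|<1/2}X_w$. The space $X_w$ is dual to $X_{-w}$ and orthogonal to $X_{w'}$ for $w'\neq-w$. Hence $t^W$ preserves the form for $t>0$, and so does
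\[
 \Phi(\eta)=U(\eta)\,|\eta|^{-W}
\]
for real $\eta\neq0$.

\smallskip
{\bfseries Normalized modes.}\;
Put $\hat v_j(\xi)=m_j^{-1/2}\sum_s\xi^s\mathring e_{j,s}$. Then
\begin{equation}\label{normalized}
 \Phi(\eta)\hat v_j(\xi)=m_j^{-1/2}|\tau|^{-(m_j-1)/2}v_j(\tau)
 \qquad\text{if }\ \sigma_j\xi^{m_j}=\eta/|\eta|,\quad \tau=|\eta|^{1/m_j}\xi .
\end{equation}
Let $\eta\neq0$ be real and small. The mode (\ref{normalized}) decays away from the slab if $\Im\xi>0$ and grows if $\Im\xi<0$. If $\xi=\pm1$, it propagates with outgoing flux $\sigma_j\xi^{m_j-1}=\xi\sgn\eta$. Modes of one medium with the same real eigenvalue are orthogonal and have the same $\xi$, so $K_l(\eta)$ and $K_r(\eta)$ are regular.

For $0\leq\theta\leq\pi$, let $C_\theta\subset X_c$ be the span of all $\hat v_j(\xi)$ such that $\sigma_j\xi^{m_j}=e^{i\theta}$ and either $\Im\xi>0$ or $\xi=e^{i\theta}\in\{1,-1\}$. For $\pm\eta>0$ we have $\Out(\eta)=\Phi(\eta)\hat\Out^\pm$ and $\Inc(\eta)=\Phi(\eta)\hat\Inc^\pm$, where the spaces $\hat\Inc^\pm$ are constant and
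\[
 \hat\Out^+=X_{1/2}\oplus C_0,\qquad \hat\Out^-=X_{1/2}\oplus C_\pi .
\]
The \emph{amplitude} of an incoming or outgoing field $f$ is $\Phi(\eta)^{-1}f$. Thus a propagating mode of unit flux has an amplitude of order one.

\subsection{Mode structure around a stationary inflection point}\label{sec:sip}

In this subsection $N=4$ and $K_l=K_r=K$. As in \cite{SW16}, $\Ko$ has a Jordan chain $e_0,e_1,e_2$ and an eigenvector $e_+$, with distinct real eigenvalues $k_0$ and $k_+$. The nonzero flux interactions are
\begin{equation}\label{gram}
 [e_+,e_+]=1,\qquad [e_0,e_2]=[e_1,e_1]=[e_2,e_0]=-1 .
\end{equation}

\begin{proposition}\label{prop:cusp}
For flux-self-adjoint $K$ near $\Ko$, this basis can be continued real-analytically in $K$ so that (\ref{gram}) persists, $e_+$ remains an eigenvector, and
\begin{equation}\label{cusp}
 K\big|_{\sspan\{e_0,e_1,e_2\}}=k_*I+\begin{bmatrix}0&1&0\\ \alpha&0&1\\ \beta&\alpha&0\end{bmatrix}
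\end{equation}
with real $k_*,\alpha,\beta$. Along a path, $\beta'(0)=-[e_0,K'(0)e_0]$.
\end{proposition}

The eigenvectors of (\ref{cusp}) are $v(\mu)=e_0+\mu e_1+(\mu^2-\alpha)e_2$, where $\mu$ is a root of $P(\mu)=\mu^3-2\alpha\mu-\beta$. A real root has flux $-P'(\mu)$, and $K$ is regular exactly when the roots are simple. In that case exactly one root $\lambda$ is rightward. It is the root in the upper half-plane, or the middle root if all three are real. Set
\[
 v=v(\lambda),\qquad \tilde v=v(\bar\lambda),\qquad \tilde e_1=e_1-\bar\lambda e_2,\qquad \phi=[v,v]=[\tilde v,\tilde v]\geq0 .
\]
Here $\phi=0$ exactly when $\lambda$ is nonreal. The nonzero interactions in the basis $e_+,v,\tilde e_1,e_2$ are among
\begin{equation}\label{gram2}
 [e_+,e_+]=1,\qquad [v,v]=\phi,\qquad [v,e_2]=[\tilde e_1,\tilde e_1]=[e_2,v]=-1 .
\end{equation}

The rightward space is $\sspan\{e_+,v\}$, and the leftward space is the flux-orthogonal complement of $\{e_+,\tilde v\}$. Therefore the numbers $\ff=(f_1,\dots,f_4)$ defined by
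\begin{equation}\label{data}
 f_1=[e_+,\psi(0)],\qquad f_2=[\tilde v,\psi(0)],\qquad \psi(L)=t_+e_++t\,v+f_3\tilde e_1+f_4e_2
\end{equation}
are coordinates for the incident field. The modes $e_+$ and $v$, incident from the left, have $\ff=(1,0,0,0)$ and $\ff=(0,-P'(\lambda),0,0)$. A leftward mode $v(\mu)$, incident from the right, has $\ff=(\mu-\lambda)(0,0,1,\mu+2\Re\lambda)$.

The propagating incident fields of flux at most one are exactly those with
\begin{equation}\label{unitflux}
 \ff=(s_1,\sqrt\phi\,s_2,s_3,\sqrt\phi\,s_4),\qquad |s|\leq1 .
\end{equation}
Indeed, if $\phi=0$, the real root is $\mu=-2\Re\lambda$ and its flux is $-|\mu-\lambda|^2$. If $\phi>0$, the incident fields on the two sides are $f_1e_++f_2v/\phi$ and $f_3\tilde e_1+f_4(e_2+v/\phi)$, and (\ref{gram2}) gives the claim.

\section{Pathological scattering without generic conditions on the defect}\label{sec:path}

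\subsection{The exponents of a defect}

Let $F_w=\bigoplus_{w'\geq w}X_{w'}$. The \emph{exponents} $w_1\geq\dots\geq w_N$ are defined by
\begin{equation}\label{exponents}
 \#\{i:w_i\geq w\}=\dim(\Lo\cap F_w)\qquad\text{for all }w .
\end{equation}
For $|w|<1/2$, the right side counts the solutions at $\eta=0$ that have no exponentially growing part and grow at most like $|z|^{(m-1)/2-mw}$ in each block of size $m$. The exponent $1/2$ occurs $\dim\GG$ times.

The exponents depend only on $\Ko_l,\Ko_r,\To$, and they can be computed in any Jordan basis. To see this, note that a vector with $s$ predecessors and $t$ successors in its chain has weight $(t-s)/(2s+2t+2)$. This decreases with $s$ and increases with $t$. So the part of $F_w$ in the root space of a real eigenvalue $k$ is the sum of the spaces $\ker(\Ko-k)^{s+1}\cap\Ran(\Ko-k)^t$ over all $(s,t)$ of weight at least $w$.

Choose a basis $x_i=(u_i,\To u_i)$ of $\Lo$ with $x_i\in F_{w_i}$. Let
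\[
 \hat x_i=\lim_{t\downarrow0}t^{W-w_i}x_i
\]
be the component of $x_i$ in $X_{w_i}$. By (\ref{exponents}), the $\hat x_i$ are independent. Their span $\hat\Lambda$ is $W$-invariant, and it is neutral because $t^W$ preserves the form. Set $\hat\Lambda_c=\hat\Lambda\cap X_c$.

If $n(w)$ is the multiplicity of the exponent $w$, neutrality gives $n(w)+n(-w)\leq\dim X_w$. Both sides sum over $w$ to $2N$, so
\begin{equation}\label{count}
 n(w)+n(-w)=\dim X_w .
\end{equation}
From now on, assume that $\Ko_l$ or $\Ko_r$ has a real eigenvalue, since otherwise no wave propagates. By (\ref{count}),
\[
 w_*=\max\{w_i:w_i<1/2\}
\]
exists and satisfies $|w_*|\leq(m-1)/(2m)$, where $m=\max m_j$.

Table~\ref{table} follows from (\ref{exponents}) and (\ref{count}). A scalar phase in $\To$ does not change the exponents, so by Proposition~\ref{prop:realize} each row is realized by a physical slab. Media with these two Jordan structures are constructed in \cite{FV03,FV05}.

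\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
block sizes & condition & exponents & amplification & example of $(\To e_s)_s$\\ \hline\hline
$3,1$ & $d_1=0$ & $0,\,0,\,-\frac13,\,-\frac13$ & $1$ & $(e_2,e_1,e_0)$\\
 & $d_1=1$ & $\frac13,\,0,\,0,\,-\frac13$ & $|\eta|^{-1/3}$ & $(e_0,e_1,e_2)$\\ \hline
$4$ & $(d_1,d_2)=(0,0)$ & $-\frac18,\,-\frac18,\,-\frac38,\,-\frac38$ & $|\eta|^{1/8}$ & $(e_3,e_2,e_1,e_0)$\\
 & $(0,1)$ & $\frac18,\,-\frac18,\,-\frac38,\,-\frac38$ & $|\eta|^{-1/8}$ & $(e_3,e_1,e_2,e_0)$\\
 & $(0,2)$ & $\frac18,\,\frac18,\,-\frac38,\,-\frac38$ & $|\eta|^{-1/8}$ & $(e_1,e_0,e_3,e_2)$\\
 & $(1,1)$ & $\frac38,\,-\frac18,\,-\frac18,\,-\frac38$ & $|\eta|^{-3/8}$ & $(e_0,e_2,e_1,e_3)$\\
 & $(1,2)$ & $\frac38,\,\frac18,\,-\frac18,\,-\frac38$ & $|\eta|^{-3/8}$ & $(e_0,e_1,e_2,e_3)$\\ \hline
\end{tabular}
\caption{\small All cases for the Maxwell equations at a stationary inflection point and at a degenerate band edge, with the same medium on both sides. Here $d_s=\dim(E_s\cap\To E_s)$ with $E_s=\sspan\{e_0,\dots,e_{s-1}\}$. The amplification is meant as in Theorem~\ref{thm:amp}. The examples use a chain whose Gram matrix is antidiagonal with constant entries, and $\To e_+=e_+$.}
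\label{table}
\end{table}

\subsection{Behavior of the scattering fields}

\subsubsection{Transversal paths}

\begin{theorem}[pathological scattering for any Jordan structure]\label{thm:main}
Consider a transversal path, and let $q$ be twice the least common multiple of the $m_j$. The following hold for $0<\pm\eta\ll1$.
\begin{enumerate}
\item There is no guided mode, so the scattering problem is uniquely solvable.
\item The solution with $\psi(0)=u_i$ has incident amplitude $|\eta|^{w_i}\mathbf a_i(\eta)$ and outgoing amplitude $|\eta|^{w_i}\mathbf b_i(\eta)$. Here $\mathbf a_i$ and $\mathbf b_i$ are convergent power series in $|\eta|^{1/q}$, and the limits $\mathbf a_i(0^\pm)$ form a basis of $\hat\Inc^\pm$.
\item The incident amplitude $\mathbf a=\sum_ic_i\mathbf a_i(\eta)$ produces the field
\begin{equation}\label{solution}
 \psi(0)=\sum_{i=1}^Nc_i\,|\eta|^{-w_i}u_i .
\end{equation}
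A family of scattering fields is therefore bounded in the slab as $\eta\to0^\pm$ if and only if $c_i=O(|\eta|^{w_i})$ for all $i$. The $i$-th singular value of $\mathbf a\mapsto\psi(0)$ is $\asymp|\eta|^{-w_i}$.
\item The scattering matrix $\mathbf a_i\mapsto\mathbf b_i$, including its evanescent entries, is a convergent power series in $|\eta|^{1/q}$. Its entries between blocks of sizes $m$ and $m'$ tend to zero unless the largest powers of $2$ dividing $m$ and $m'$ are equal.
\end{enumerate}
\end{theorem}

A wave of nonzero energy velocity has $m=1$. By part~4, no fixed lossless slab converts a nonvanishing fraction of its energy into slow light at a band edge, where $m'$ is even.

\begin{theorem}[exact rate of amplification]\label{thm:amp}
On a transversal path,
\[
 \Amp(\eta)+\Amp(-\eta)\asymp|\eta|^{-w_*}\qquad(\eta\to0).
\]
In particular, $\Amp=O(|\eta|^{-(m-1)/(2m)})$ for every slab, where $m$ is the largest size of a Jordan block with real eigenvalue.
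\end{theorem}

The last bound is attained when $K_l=K_r$ and $\To$ fixes the eigenvector of a largest block. For the Maxwell equations $m\leq4$, which gives the optimal exponent $3/8$. Both signs of $\eta$ are needed in the lower bound, as Corollary~\ref{cor:paths} will show.

\subsubsection{Full neighborhoods}

Proposition~\ref{prop:trans} and Theorem~\ref{thm:main} apply at every real point near $p^0$. So for the system (\ref{ode}), $\Amp(p)$ is defined and continuous on an open set whose complement meets each frequency line in isolated points.

\begin{theorem}[amplification in mean square]\label{thm:mean}
For the system (\ref{ode}), let $B_\rho\subset\RR^3$ be the ball of radius $\rho$ about $p^0$. There is a constant $C$ such that, for small $\rho$,
\[
 C^{-1}\rho^{-2w_*}\leq\frac1{|B_\rho|}\int_{B_\rho}\Amp(p)^2\,dp\leq C\rho^{-2w_1}.
\]
If there is no decaying guided mode at $p^0$, then $w_1=w_*$ and the two bounds have the same order.
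\end{theorem}

The last condition holds whenever all eigenvalues of $\Ko_l$ or of $\Ko_r$ are real, and thus throughout Table~\ref{table}.

We now return to the setting of sec.~\ref{sec:sip}. Expand
\begin{equation}\label{mismatch}
 T\tilde v=\chi v+\gamma_1e_++\gamma_2\tilde e_1+\vartheta e_2,\qquad\text{and set}\quad \Gamma=\phi+|\gamma_1|^2+|\gamma_2|^2 .
\end{equation}
Let $r_1,r_2,r_3,r_4$ be the values of $[Te_+,\cdot\,]$ on $e_+,v,\tilde e_1,e_2$.

\begin{theorem}[uniform scattering at a stationary inflection point]\label{thm:sip}
Let $\To$ be any flux-unitary matrix. The following hold, with uniform constants, for all regular flux-self-adjoint $K$ and flux-unitary $T$ near $\Ko$ and $\To$.
\begin{enumerate}
\item (Nonresonant case.) If $\To e_0\notin\CC e_0$, there is no guided mode, $|x|\asymp|\ff|$, and $\Amp\asymp1$. If $(K,T)\to(\Ko,\To)$ and $\ff$ converges, the field converges to the unique solution of (\ref{data}) with $v=\tilde v=e_0$ and $\tilde e_1=e_1$.
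\item (Resonant case.) If $\To e_0=\ell e_0$, then $D=[T\tilde v,v]-\bar\gamma_1r_2/r_1$ satisfies
\[
 |D|\asymp\Gamma+|\vartheta| ,
\]
and a guided mode exists exactly when $D=0$. Otherwise $|x|\asymp|\ff|+|t|$, where the coefficient $t$ in (\ref{data}) is given by
\begin{equation}\label{t}
 D\,t=f_2+\bar\gamma_2f_3+\bar\chi f_4-\frac{\bar\gamma_1}{r_1}\,(f_1-r_3f_3-r_4f_4),
\end{equation}
and
\begin{equation}\label{law}
 \Amp\asymp1+\frac{\sqrt\Gamma}{\Gamma+|\vartheta|}.
\end{equation}
\end{enumerate}
\end{theorem}

In part~1, the four coordinate vectors $\ff$ give the limiting fields denoted $\mathring v_{+1},-\mathring v_{+2},\mathring v_{-1},\mathring v_{-2}$ in \cite[Theorems 6 and 7]{SW16}. In (\ref{law}), $\Gamma$ plays the role of the width of a resonance and $\vartheta$ that of its detuning.

For the resonant case, write $\To e_k=\sum_ia_{ik}e_i$. Flux-unitarity and $\To e_0=\ell e_0$ give, as in \cite[Theorem 5]{SW16},
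\begin{equation}\label{relations}
\begin{gathered}
 a_{2+}=a_{21}=0,\qquad a_{22}=1/\bar\ell,\\
 |a_{++}|^2-|a_{1+}|^2=|a_{11}|^2-|a_{+1}|^2=1,\qquad \bar a_{++}a_{+1}=\bar a_{1+}a_{11}.
\end{gathered}
\end{equation}
Since $|\bar\ell+1/\ell|\geq2$ and $|a_{11}|\geq1$, the number
\[
 \Delta=\bar\ell+\frac1\ell+\frac1{a_{11}}\qquad\text{always satisfies}\quad|\Delta|\geq1 .
\]

\begin{corollary}[resonant scattering along paths]\label{cor:paths}
Let $\To e_0=\ell e_0$.
\begin{enumerate}
\item On a path with $\beta'(0)\neq0$, one has $|\lambda|\asymp|\eta|^{1/3}$ and
\[
 t=\frac{(\bar a_{+1}/\bar a_{++})\lambda f_1-f_2+(\bar\ell\bar\lambda-\lambda/a_{11})f_3-\bar\ell f_4}{\Delta\,\lambda^2}
 +O\Big(|f_1|+|f_3|+\frac{|f_2|+|f_4|}{|\lambda|}\Big).
\]
On the side $\pm\beta>0$, $\Amp\asymp|\eta|^{-1/3}$, unless $|\ell|=1$ and $a_{11}=\ell e^{\mp2\pi i/3}$, in which case $\Amp\asymp1$.
\item On a path with $\beta'(0)=0$ and $\alpha'(0)\neq0$, one has $\Amp\asymp|\eta|^{-1/2}$ on the side $\alpha>0$. The same holds on the side $\alpha<0$ unless $|\ell|=1$ and $a_{11}=-\ell$.
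\item For each integer $n\geq1$ there is a path with $\beta'(0)=0$ and $\alpha'(0)\neq0$ on which $\Amp\asymp\eta^{-n}$ for $\eta>0$. There is also such a path with a guided mode for every small $\eta>0$. All these paths have the same $K(\eta)$ and the same $\To$.
\end{enumerate}
\end{corollary}

Part~1 needs neither of the generic conditions of \cite[Theorems 8 and 9]{SW16}. The number $\delta$ that is assumed nonzero in their Theorem~9 equals $\ell a_{11}\Delta$, so it never vanishes. The condition $a_{+1}\neq0$ of their Theorem~8 only decides whether the mode $e_+$ excites the resonance. The incident evanescent mode $v$ gives $t\to3/\Delta$ in every case.

These constants differ from those in Theorem~8 of the arXiv version of \cite{SW16}. Its proof takes the term of order $\eta^{2/3}$ in $[T\tilde v,v]$ to be zero. That term is $-(\bar\ell+1/\ell+\bar a_{11})\lambda^2$, which is nonzero already for $T=I$.

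\subsubsection{Proofs of the theorems}

\begin{lemma}[imaginary dilation]\label{lemma:rotate}
For $0\leq\theta\leq\pi$, one has $C_\theta=e^{-i\theta W}C_0$ and $\hat\Lambda\cap C_\theta=0$. For $0<\theta<\pi$, the form is positive definite on $C_\theta$.
\end{lemma}

\begin{proof}
By (\ref{weights}), $e^{-i\theta W}\hat v_j(\xi)$ is a nonzero multiple of $\hat v_j(e^{i\theta/m_j}\xi)$. The roots of $\sigma_j\xi^{m_j}=1$ have arguments that are multiples of $\pi/m_j$, and $C_0$ uses those with $0\leq\arg\xi<\pi$. Rotation by $\theta/m_j$ takes exactly these roots to the ones used in $C_\theta$.

For $0<\theta<\pi$ and two such roots of the same block,
\[
 \fl{\hat v_j(\xi)}{\hat v_j(\xi')}=\frac{\sigma_j}{m_j}\,\frac{\xi'^{\,m_j}-\bar\xi^{\,m_j}}{\xi'-\bar\xi}
 =\frac{2\sin\theta}{m_j}\int_0^\infty\overline{e^{i\xi z}}\,e^{i\xi'z}\,dz .
\]
This is a positive multiple of the Gram matrix of independent functions, and different blocks are orthogonal. So the form is positive definite on $C_\theta$. As $\hat\Lambda$ is neutral, $\hat\Lambda\cap C_{\pi/2}=0$. As it is $W$-invariant, the same follows for all $\theta$, including $0$ and $\pi$.
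\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x=(u,\To u)\in\Lo$, put $x(\eta)=(u,T(\eta)u)$, and define $\dot x$ by
\[
 U(\eta)^{-1}x(\eta)=x+\eta\dot x+O(\eta^2).
\]
Then $Q(g',g)=\fl{g'}{\dot g}$ on $\GG$. The space $\Phi(\eta)^{-1}\Lambda(\eta)$ has the basis
\begin{equation}\label{zi}
 z_i(\eta)=|\eta|^{-w_i}\Phi(\eta)^{-1}x_i(\eta)=|\eta|^{W-w_i}\big(x_i+\eta\dot x_i+O(\eta^2)\big).
\end{equation}
We have $x_i\in F_{w_i}$, and all weights are multiples of $1/q$ in $[-\frac12,\frac12]$. So $z_i$ is a convergent power series in $|\eta|^{1/q}$ on each side of $0$. The term $\eta\dot x_i$ contributes to the limit only if $w_i=1/2$, and then only through its component $\pi_-\dot x_i$ in $X_{-1/2}$. Thus
\[
 z_i^\pm:=z_i(0^\pm)=\begin{cases}\hat x_i,& w_i<1/2,\\ x_i\pm\pi_-\dot x_i,& w_i=1/2.\end{cases}
\]

We claim that the $z_i^\pm$ are independent modulo $\hat\Out^\pm$. Suppose $\sum c_iz_i^\pm\in\hat\Out^\pm$. The component in $X_c$ is $\sum_{|w_i|<1/2}c_i\hat x_i$, and it lies in $C_0$ or $C_\pi$. By Lemma~\ref{lemma:rotate}, these $c_i$ vanish. The component in $X_{-1/2}$ gives
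\[
 \pm\pi_-\dot g+y=0,\qquad g=\sum_{w_i=1/2}c_ix_i\in\GG,\qquad y=\sum_{w_i=-1/2}c_i\hat x_i .
\]
Pair this with any $g'\in\GG$. Both $g'$ and $y$ lie in the neutral space $\hat\Lambda$, so $Q(g',g)=0$. By (T2), $g=0$, and then $y=0$. This proves the claim.

Hence $Z^\pm=\sspan\{z_i^\pm\}$ is a complement of $\hat\Out^\pm$, and so is $\Phi(\eta)^{-1}\Lambda(\eta)$ for small $\eta$. This is part~1. Part~2 follows by taking $\mathbf a_i$ and $\mathbf b_i$ to be the components of $z_i$ in the constant spaces $\hat\Inc^\pm$ and $\hat\Out^\pm$. Part~3 follows by linearity, because the bases $\{u_i\}$ and $\{\mathbf a_i(\eta)\}$ stay nondegenerate as $\eta\to0^\pm$.

The first assertion of part~4 follows from part~2. For the second, a weight $w$ of a block of size $m$ satisfies $1-2w=(2s+1)/m$. The numerator is odd, so $w$ determines the largest power of $2$ that divides $m$. Grouping the blocks by this power therefore splits $X_c$ into sums of whole weight spaces. Each of $Z^\pm$, $\hat\Inc^\pm$, and $\hat\Out^\pm$ is the direct sum of its intersections with these groups and with $X_{1/2}\oplus X_{-1/2}$. The limiting scattering matrix has graph $Z^\pm$, so it is block diagonal for this splitting.
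\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
{\itshape Upper bound.}
The fields in (\ref{amp}) have bounded incident amplitudes. By (\ref{solution}), $x=g(\eta)+x'$ with $g\in\GG$ and $|x'|\leq C|\eta|^{-w_*}$.

Let $g'\in\GG$. The vector $g'(\eta)\in\Lambda(\eta)$ is orthogonal to $x$. So is $U(\eta)g'\in\Out_e$, because $x\in\Inc_p\oplus\Out$. Their difference is $\eta\dot g'+O(\eta^2|g'|)$, and therefore
\[
 |Q(g,g')|=|\fl{\dot g'}{g}|\leq C|g'|\big(|\eta|\,|g|+|x'|\big).
\]
By (T2), $|g|\leq C|x'|$ for small $\eta$. Thus $\Amp\leq C|\eta|^{-w_*}$.

\smallskip
{\itshape Lower bound.}
Fix $i$ with $w_i=w_*=:w$. Choose $y\in X_{-w}$ with $\fl{y}{\hat x_k}=\delta_{ik}$ for all $k$. The preceding proof shows that $X_c=C_0\oplus\hat\Lambda_c$. Write $y=o+y'$ accordingly. Then $\fl{o}{\hat x_i}=1$, so $o\neq0$.

The operator $R_\theta=e^{-i\theta(W+w)}$ fixes $y$, preserves $\hat\Lambda_c$, and maps $C_0$ onto $C_\theta$. Hence $o_\theta=R_\theta o=y-R_\theta y'$ lies in $C_\theta$ and has flux
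\[
 \varphi(\theta)=\fl{o_\theta}{o_\theta}=\fl yy-2\Re\big(e^{-2iw\theta}\fl{y}{y'}\big).
\]
Now $\fl yy=0$ unless $w=0$. Since $|w|<1/2$, Lemma~\ref{lemma:rotate} gives
\begin{equation}\label{twosides}
 \varphi(0)+\varphi(\pi)=2\cos(\pi w)\,\varphi(\pi/2)>0 .
\end{equation}

The spaces $Z^\pm$ are neutral, being limits of neutral spaces, and they contain $\hat\Lambda_c$. So the coefficient $c_i$ of a vector $\sum c_kz_k^\pm$ is its pairing with $o_0$ for the upper sign and with $o_\pi$ for the lower sign. Apply Lemma~\ref{lemma:recip} to $Z^\pm$, $\hat\Inc^\pm$, and $\hat\Out^\pm$. The suprema of $|c_i(0^+)|^2$ and $|c_i(0^-)|^2$ over propagating amplitudes of flux at most one are $\varphi(0)$ and $\varphi(\pi)$. One of them is positive by (\ref{twosides}). On that side, (\ref{solution}) gives $\Amp\geq C^{-1}|\eta|^{-w_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The exponent $w_*$ does not depend on the path. For every $e$ in the cone of Proposition~\ref{prop:trans}, Theorem~\ref{thm:amp} gives
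\[
 \liminf_{\rho\to0}\rho^{2w_*}\big(\Amp(p^0+\rho e)^2+\Amp(p^0-\rho e)^2\big)>0 .
\]
Integration over $|e|<1$ and Fatou's lemma give the lower bound. The upper bound takes four steps.

\smallskip
{\itshape A positive harmonic function.}
By (\ref{positive}), there is $R\geq1$ such that $(A-A^*)/2i>0$ for all complex $p$ near $p^0$ with $\Im\omega>R\,|\Im\kk|$. For such $p$, (\ref{green}) shows that the flux of a nonzero solution is strictly decreasing. So neither medium has a real eigenvalue. Solutions that decay at $+\infty$ have positive flux, and those that decay at $-\infty$ have negative flux. In each periodic medium these two spaces are complementary, so their dimensions are the indices of inertia of $J$.

It follows that the values at $z=0$ of the solutions of (\ref{ode}) that decay at $\pm\infty$ form complementary subspaces $E_\pm(p)$, analytic in $p$. For a fixed $y\in\CC^N$, write $y=y_+-y_-$ with $y_\pm\in E_\pm(p)$, and set
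\[
 h_y(p)=[y_+,y_+]-[y_-,y_-]=\Re\,[y,y_++y_-].
\]
Let $h$ be the sum of the $h_y$ over a basis of $\CC^N$. It is positive, and it is the real part of an analytic function. The vector $o=(y_-,Ty_+)$ lies in the space $\Out(p)$ of traces that decay away from the slab, and it is determined by
\begin{equation}\label{jump}
 o-(0,Ty)\in\Lambda(p).
\end{equation}

\smallskip
{\itshape Boundary values.}
On the frequency path through any real point, Proposition~\ref{prop:normal} applies at all real eigenvalues. So (\ref{normalized}) gives
\begin{equation}\label{complexO}
 \Out(\eta)=\Phi(\eta)(X_{1/2}\oplus C_{\pi/2})\qquad\text{for }\eta=i|\eta| .
\end{equation}
Suppose that the real point is regular and has no guided mode. Then $W=0$ on $X_c$, and (\ref{complexO}) converges to the outgoing space of that point. Hence $o$ converges to an outgoing vector, and $h_y$ converges to its flux. By (\ref{jump}), the limit satisfies $\fl{o}{x}=[y,\psi(0)]$ for $x\in\Lambda$. Lemma~\ref{lemma:recip} now yields
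\begin{equation}\label{boundary}
 \Amp(\kk,\omega)^2\leq C\,h(\kk,\omega+i0).
\end{equation}

\smallskip
{\itshape Reduction to one complex point.}
Let $\kk$ be real with $|\kk-\kk^0|\leq\rho$. Consider the upper half-disc with center $\omega^0$ and radius $4R\rho$. Its Poisson kernel for the point $\omega^0+2iR\rho$ is at least $(C\rho)^{-1}$ on the interval $|\omega-\omega^0|\leq\rho$. Apply the Poisson formula to $h(\kk,\cdot+i\varepsilon)$ and let $\varepsilon\to0$. With (\ref{boundary}) and Fatou's lemma, this gives
\begin{equation}\label{poisson}
 \frac1\rho\int_{\omega^0-\rho}^{\omega^0+\rho}\Amp(\kk,\omega)^2\,d\omega\leq C\,h(\kk,\omega^0+2iR\rho)\leq3C\,h(\kk^0,\omega^0+2iR\rho).
\end{equation}
The second inequality is Harnack's, for $\zeta\mapsto h(\kk^0+\zeta(\kk-\kk^0),\,\omega^0+2iR\rho)$ on $|\zeta|<2$.

\smallskip
{\itshape The estimate at that point.}
It remains to show that $h(\kk^0,\omega^0+\eta)\leq C|\eta|^{-2w_1}$ for $\eta=i|\eta|$. If $w_1=1/2$, this is Harnack's inequality in a fixed disc tangent to the real axis at $\omega^0$.

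Let $w_1<1/2$. The orthogonal complement of $\Lo+F_{-w_1}$ is $\Lo\cap\bigoplus_{w>w_1}X_w=0$. So $\Lo+F_{-w_1}=X$. By continuity and (\ref{jump}), there is a bounded $y'=y'(\eta)\in F_{-w_1}$ with $o-U(\eta)y'\in\Lambda(\eta)$.

Thus $\hat o=\Phi(\eta)^{-1}o$ is the projection of $|\eta|^Wy'=O(|\eta|^{-w_1})$ onto $X_{1/2}\oplus C_{\pi/2}$ along $\Phi(\eta)^{-1}\Lambda(\eta)$. By (\ref{zi}), the latter space tends to $\hat\Lambda$. This is a complement of $X_{1/2}\oplus C_{\pi/2}$ by Lemma~\ref{lemma:rotate}, since $\hat\Lambda\cap X_{1/2}=0$. Hence $|\hat o|\leq C|\eta|^{-w_1}$.

Finally, $|o|\leq C|\eta|^{-1/2}|\hat o|$, and $U(\eta)$ and $T(\eta)$ preserve their forms up to $O(|\eta|)$. Therefore
\[
 h_y=\fl{\hat o}{\hat o}+O(|\eta|\,|o|^2)=O(|\eta|^{-2w_1}).
\]
Integration of (\ref{poisson}) over $\kk$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sip}]
As $(K,T)\to(\Ko,\To)$, we have $\lambda,\phi\to0$, and the linear map $\psi(0)\mapsto\ff$ converges. A field in the kernel of the limit has $\psi(0)\in\sspan\{e_0,e_1\}$ and $\psi(L)\in\sspan\{e_+,e_0\}$. Its flux is both nonpositive and nonnegative, so both traces are multiples of $e_0$. In the nonresonant case the limit is therefore invertible. Together with (\ref{unitflux}), this proves part~1.

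In the resonant case, $\chi\to\ell$ and $\gamma_1,\gamma_2,\vartheta\to0$. Also $r_1\to\bar a_{++}$ and $r_3\to-\bar a_{1+}$. By (\ref{relations}), in a small neighborhood,
\[
 |r_1|\geq\tfrac12,\qquad |r_3/r_1|\leq b<1
\]
for a constant $b$. By flux-unitarity and (\ref{gram2}), the first two equations of (\ref{data}) read
\begin{equation}\label{system}
 r_1t_++r_2t=f_1-r_3f_3-r_4f_4,\qquad
 \bar\gamma_1t_++[T\tilde v,v]\,t=f_2+\bar\gamma_2f_3+\bar\chi f_4 .
\end{equation}
This system has determinant $r_1D$, and eliminating $t_+$ gives (\ref{t}). The first equation also gives $|t_+|\leq C(|\ff|+|t|)$. Since $\ff$ and $t$ are uniformly bounded functionals of $x$, we obtain $|x|\asymp|\ff|+|t|$.

To estimate $D$, write out $[Te_+,T\tilde v]=0$ and $[T\tilde v,T\tilde v]=\phi$:
\[
 \chi r_2=-(\gamma_1r_1+\gamma_2r_3+\vartheta r_4),\qquad
 2\Re(\chi\bar\vartheta)=(|\chi|^2-1)\phi+|\gamma_1|^2-|\gamma_2|^2 .
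\]
Since $[T\tilde v,v]=\bar\chi\phi-\bar\vartheta$, the first identity gives
\[
 \chi D=D_0+\frac{r_4}{r_1}\bar\gamma_1\vartheta,\qquad
 D_0=-\chi\bar\vartheta+|\chi|^2\phi+|\gamma_1|^2+\frac{r_3}{r_1}\bar\gamma_1\gamma_2 .
\]
The second gives
\[
 2\Re D_0=(|\chi|^2+1)\phi+|\gamma_1|^2+|\gamma_2|^2+2\Re\Big(\frac{r_3}{r_1}\bar\gamma_1\gamma_2\Big)\geq(1-b)\Gamma .
\]
As $D_0=-\chi\bar\vartheta+O(\Gamma)$, it follows that $|D_0|\asymp\Gamma+|\vartheta|$. The remaining term of $\chi D$ is $o(|\vartheta|)$, so $|D|\asymp\Gamma+|\vartheta|$.

Finally, insert (\ref{unitflux}) into (\ref{t}). The coefficients of $s_1,\dots,s_4$ are
\[
 -\frac{\bar\gamma_1}{r_1},\qquad \sqrt\phi,\qquad \bar\gamma_2+\frac{r_3}{r_1}\bar\gamma_1,\qquad \sqrt\phi\,\Big(\bar\chi+\frac{r_4}{r_1}\bar\gamma_1\Big).
\]
This vector has norm $\asymp\sqrt\Gamma$. The supremum of $|\ff|$ is $\asymp1$, and (\ref{law}) follows.
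\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Along a path, $\alpha,\beta=O(\eta)$, and the matrix of $T$ in the moving basis is $(a_{ik})+O(\eta)$. With $\varepsilon=|\lambda|^2+|\eta|$, equations (\ref{mismatch}) and (\ref{relations}) give
\begin{equation}\label{gammas}
 \gamma_1=a_{+1}\bar\lambda+O(\varepsilon),\qquad
 \gamma_2=a_{11}\bar\lambda-\ell\lambda+O(\varepsilon),\qquad \vartheta=O(\varepsilon).
\end{equation}

{\itshape Part 1.} Here $|\lambda|\asymp|\eta|^{1/3}$ and $\lambda^3=\beta(1+O(\lambda))$. So $\phi=0$, and $\lambda/\bar\lambda=e^{\mp2\pi i/3}+O(\lambda)$ for $\pm\beta>0$. The numbers $\chi,r_1,r_3$ are within $O(\lambda)$ of their limits, and
\[
 [T\tilde v,v]=-(\bar\ell+\bar a_{11}+1/\ell)\lambda^2+O(\lambda^3),\qquad r_2=-\bar a_{1+}\lambda+O(\lambda^2).
\]
By (\ref{relations}), $\bar a_{+1}\bar a_{1+}/\bar a_{++}=\bar a_{11}-1/a_{11}$. Hence $D=-\Delta\lambda^2+O(\lambda^3)$, and (\ref{t}) gives the formula for $t$.

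By (\ref{gammas}), $\Gamma\asymp|\lambda|^2$ unless $a_{+1}=0$ and $a_{11}=\ell e^{\mp2\pi i/3}$. By (\ref{relations}), this is the stated exception, and in that case $\Gamma=O(|\lambda|^4)$. Now apply (\ref{law}), whose denominator is $\asymp|D|\asymp|\lambda|^2$.

\smallskip
{\itshape Part 2.} If $\alpha>0$, the three roots are real, $\lambda=O(\eta)$, and $\phi=2\alpha+O(\eta^2)$. If $\alpha<0$, then $\lambda=i\sqrt{2|\alpha|}+O(\eta)$, so $(\gamma_1,\gamma_2)=-\lambda(a_{+1},\,a_{11}+\ell)+O(\eta)$. Apart from the stated exception, $\Gamma\asymp|\eta|$ and $\vartheta=O(\eta)$ in both cases, and (\ref{law}) applies.

\smallskip
{\itshape Part 3.} Keep the basis fixed, and take $\alpha=-\eta/2$ and $\beta=0$, so that $\lambda=i\sqrt\eta$. Define a flux-self-adjoint matrix $M$ by $Me_0=e_1$, $Me_1=e_2$, and $Me_2=Me_+=0$. Then
\[
 v=e^{i\sqrt\eta M}e_0,\qquad \tilde v=e^{-i\sqrt\eta M}e_0,\qquad Mv=\tilde e_1,\qquad M^2v=e_2 .
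\]
Let $\To$ change the sign of $e_1$ and fix $e_+,e_0,e_2$. It is flux-unitary and anticommutes with $M$. For $T=\To$ we have $T\tilde v=v$, which is a guided mode. For $T=\To e^{i\eta^nM}$,
\[
 T\tilde v=e^{-i\eta^nM}v=v-i\eta^n\tilde e_1-\tfrac12\eta^{2n}e_2 .
\]
So $\Gamma=2|\vartheta|=\eta^{2n}$, and (\ref{law}) gives $\Amp\asymp\eta^{-n}$.
\end{proof}

\section{Analytic perturbation and normal forms}\label{sec:pert}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Use the coordinates $(E_1,E_2,H_2,-H_1)$, in which $J=\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]$. Take $\epsilon=\epsilon_\|\oplus1$ and $\mu=\mu_\|\oplus1$ in (\ref{maxwell}). Then $A=\diag(B_1,B_2)$, where each $B_i$ is an arbitrary positive definite matrix minus a fixed nonnegative one. In particular, we may take any $B_1>0$ and $B_2=tB_1^{-1}$ with $t>0$. Then $(iJA)^2=-tI$, so the group $z\mapsto e^{iJAz}$ is periodic. Each of its elements is therefore the transfer matrix of a layer of positive thickness.

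The real span of these generators contains $\left[\begin{smallmatrix}0&iB\\0&0\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&0\\iB'&0\end{smallmatrix}\right]$ for all Hermitian $B,B'$. Their commutator is $\diag(-BB',B'B)$, and the products $BB'$ span the seven-dimensional space of matrices with real trace. So the generated Lie algebra is the $15$-dimensional algebra $\mathfrak{su}(2,2)$. If a family of one-parameter subgroups of a connected Lie group has generators that generate the Lie algebra, then every group element is a finite product of elements of these subgroups \cite{JS}. This applies to $SU(2,2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
Let $\dot A=\partial_\eta A|_{\eta=0}$. By (\ref{positive}), $\dot A$ is uniformly positive definite when $p'(0)$ lies in an open cone about the frequency direction.

Let $\Ko u=ku$ with $k$ real and $u\neq0$, in a medium of period $d$, and let $\psi$ be the corresponding Bloch wave. Integrate (\ref{green}) over a period, for the solutions at $0$ and at $\eta$ with initial value $u$, and differentiate at $\eta=0$. This gives
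\[
 i\int_0^d(\psi,\dot A\psi)\,dz=\Big[e^{i\Ko d}u,\ i\int_0^de^{i\Ko(d-s)}K'(0)e^{i\Ko s}u\,ds\Big]=id\,[u,K'(0)u].
\]
Hence $[u,K'(0)u]>0$.

For $0\neq g\in\GG$, let $\psi_\eta$ be the solution with traces $g_\Lambda(\eta)$ inside the slab, and the solution with traces $g_\downarrow(\eta)$ outside it. It decays exponentially, uniformly for small $\eta$. Integration of (\ref{green}) over the three intervals gives
\[
 \fl{g}{g_\Lambda(\eta)-g_\downarrow(\eta)}=i\int_\RR\big(\psi_0,(A(\eta)-A(0))\psi_\eta\big)\,dz .
\]
So $Q(g,g)=i\int_\RR(\psi_0,\dot A\psi_0)\,dz\neq0$, which proves (T2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
For an analytic matrix function $F$, let $F^\sharp$ be the analytic function that equals $F^*$ at real arguments. The function $\mathcal L(k,\eta)=J(K(\eta)-k)$ satisfies $\mathcal L^\sharp=\mathcal L$. Write it in blocks with respect to $\ker(\Ko-k_0)$ and its Euclidean orthogonal complement. Near $(k_0,0)$, the block $\mathcal L_{22}$ is invertible. With
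\[
 S=\mathcal L_{11}-\mathcal L_{12}\mathcal L_{22}^{-1}\mathcal L_{21},\qquad
 R=\begin{bmatrix}I\\-\mathcal L_{22}^{-1}\mathcal L_{21}\end{bmatrix},
\]
we have $\mathcal LR=\left[\begin{smallmatrix}S\\0\end{smallmatrix}\right]$, and $\mathcal L^{-1}-RS^{-1}R^\sharp$ is analytic.

\smallskip
{\itshape Band functions.}
Expand $S=\sum_nS_n(k)\eta^n$. Then $S_0(k_0)=0$, and $S_1(k_0)>0$ by hypothesis. The implicit function theorem gives an analytic matrix $Z(k)$ with $Z(k_0)=0$ and $\sum_nS_nZ^n=0$. Hence $S=E(k,\eta)(\eta-Z(k))$, with $E$ analytic and invertible.

Write $E^{-1}=\sum_n\eta^nG_n(k)$ and put $Y=\sum_nZ^nG_n$. Then $S^{-1}-(\eta-Z)^{-1}Y$ is analytic. Integration around a small circle $|\eta|=\text{const}$ gives
\[
 Y=\frac1{2\pi i}\oint S^{-1}d\eta,\qquad ZY=\frac1{2\pi i}\oint\eta\,S^{-1}d\eta .
\]
Both matrices are Hermitian for real $k$, and $Y(k_0)=S_1(k_0)^{-1}>0$. Thus $Y^{-1/2}ZY^{1/2}$ is analytic and Hermitian for real $k$. By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, it has real-analytic eigenvalues $\eta_j(k)$ and analytic eigenvectors $y_j(k)$ that are orthonormal for real $k$.

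Put $\nu_j(k)=R(k,\eta_j(k))Y(k)^{1/2}y_j(k)$. Then $K(\eta_j(k))\nu_j(k)=k\nu_j(k)$, and
\begin{equation}\label{resolvent}
 \mathcal L(k,\eta)^{-1}=\sum_j\frac{\nu_j(k)\nu_j^\sharp(k)}{\eta-\eta_j(k)}+\text{an analytic function}.
\end{equation}
Moreover, $\det\mathcal L$ is a nonvanishing analytic multiple of $\prod_j(\eta-\eta_j(k))$. So each $\eta_j$ vanishes at $k_0$ to a finite order, which we now denote by $m_j$, and $\sum m_j$ is the algebraic multiplicity of $k_0$.

\smallskip
{\itshape The basis.}
Choose a real-analytic change of variable $k=k_j(\tau)$, with $k_j(0)=k_0$ and $k_j'(0)>0$, such that $\eta_j(k_j(\tau))=\sigma_j\tau^{m_j}$ with $\sigma_j=\pm1$. Define
\[
 v_j(\tau)=k_j'(\tau)^{1/2}\,\nu_j(k_j(\tau)).
\]
Sorting its Taylor series by exponents modulo $m_j$ defines analytic vectors $e_{j,s}(\eta)$ for which part~2 holds.

For small real $\eta\neq0$, (\ref{resolvent}) shows that the Riesz projection for the eigenvalues near $k_0$ is
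\[
 \Pi(\eta)=-\frac1{2\pi i}\oint\mathcal L^{-1}J\,dk
 =\sum_j\frac1{2\pi i}\oint\frac{v_j(\tau)v_j^\sharp(\tau)J}{\sigma_j\tau^{m_j}-\eta}\,d\tau
 =\sum_j\ \sum_{\sigma_j\tau^{m_j}=\eta}\frac{v_j(\tau)v_j^\sharp(\tau)J}{\sigma_jm_j\tau^{m_j-1}} .
\]
Insert $v_j=\sum_s\tau^se_{j,s}$. The sum of $\tau^{s+s'-m_j+1}$ over the roots vanishes unless $s+s'=m_j-1$. Therefore
\[
 \Pi(\eta)=\sum_{j,s}\sigma_j\,[e_{j,m_j-1-s}(\eta),\cdot\,]\;e_{j,s}(\eta),
\]
and by continuity this also holds at $\eta=0$. The rank of $\Pi$ equals the number of terms, so the $e_{j,s}$ form a basis of its range. Since $\Pi$ is the identity on its range, the displayed functionals form the dual basis. This is part~1.

Finally, the eigenvalue equation modulo $\tau^{m_j}$ gives $(\Ko-k_0)\mathring e_{j,0}=0$ and
\[
 (\Ko-k_0)\mathring e_{j,s}\in k_j'(0)\,\mathring e_{j,s-1}+\sspan\{\mathring e_{j,s'}:s'<s-1\},\qquad 1\leq s<m_j .
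\]
This proves part~3 and identifies the $m_j$ with the sizes of the Jordan blocks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
Continue $e_+$ as an eigenvector of unit flux. Let $\Pi$ be the Riesz projection for the other three eigenvalues, let $k_*$ be their mean, and let $B=K-k_*$ on $\Ran\Pi$. The characteristic polynomial of $B$ has the form $\mu^3-2\alpha\mu-\beta$ with $\alpha,\beta$ real.

Seek $e_2=(s_0+s_1B+s_2B^2)\Pi\mathring e_2$, with real $s_i$, such that
\[
 \big([e_2,B^2e_2],\ [e_2,Be_2],\ [e_2,e_2]\big)=(-1,0,0).
\]
The left side is real, and at $K=\Ko$ it equals $-(s_0^2,\,2s_0s_1,\,s_1^2+2s_0s_2)$. Its Jacobian at $s=(1,0,0)$ is invertible, so the implicit function theorem provides $e_2$.

Put $e_1=Be_2$ and $e_0=Be_1-\alpha e_2$. The Cayley--Hamilton theorem gives $Be_0=\alpha e_1+\beta e_2$, which proves (\ref{cusp}). Flux-self-adjointness of $B$ gives $[e_1,e_1]=[e_2,e_0]=-1$, $[e_1,e_0]=[e_2,Be_0]=0$, and $[e_0,e_0]=[e_1,Be_0]+\alpha=0$. This is (\ref{gram}). Differentiating $[e_0,Ke_0]=-\beta$ and $[e_0,e_0]=0$ at $\eta=0$ gives the formula for $\beta'(0)$.
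\end{proof}

\end{document}
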